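# Unique limit cycle, multiple-peak pulses and chaos in a nonlinear model of the firefly flash

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the firefly oscillator of Saikia and Bora analytically, with and without time delay. For every real exponent in the feedback law, the undelayed model has at most one periodic orbit, which is hyperbolic and attracting. For quadratic feedback we find the exact parameter window in which this orbit exists, and we determine when it attracts the whole physical phase space. For the two-delay model we prove that stable positive pulses with any prescribed number of peaks occur, as do horseshoes and strange attractors. The last results hold for a slow trigger and long delays, at every delay ratio between $1$ and $9/7$. No step relies on numerical computation.

## I. Introduction

A firefly repeats its flash with remarkable regularity, and in some species whole swarms flash together [1]. The light comes from the oxidation of luciferin, and the supply of oxygen is gated by nitric oxide [2]. It is natural to ask whether this chemistry alone can keep a reliable rhythm.

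Saikia and Bora [3] reduced the mechanism to two differential equations. They located a Hopf bifurcation, outlined an invariant region, and concluded that the model has a unique limit cycle. With two delays added, they found numerically a double-peak pulse and a period-doubling route to chaos. Das et al. [4] have recently used the oscillator in simulations of chimera states in firefly networks.

Several questions about the single oscillator have remained open. The Poincaré–Bendixson theorem used in [3] gives existence but not uniqueness. For quadratic feedback this gap can be closed by the known theorem that a quadratic system with an invariant line has at most one limit cycle (see Coppel [5]). That theorem does not cover other exponents, and it does not say when the cycle exists. For the delayed model, we know of no proof of either multiple-peak pulses or chaos.

In this work, we prove uniqueness and hyperbolicity of the lighting cycle for every feedback exponent. For quadratic feedback, the cycle exists exactly when

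$$\max\{0,\rho(1-\rho)\}<\beta\eta<\frac{\rho}{1+\rho},$$

where $\rho,\beta,\eta$ are the parameters of [3]. The lower bound is absent from [3]. For the delayed model, we prove the existence of stable $N$-peak pulses for every $N$, and of strange attractors. Section II recalls the model. Section III treats the undelayed case and ends with Theorem 1, which Section IV applies to the fitted parameters. Section V treats the delays and ends with Theorem 2. Section VI is a summary, and two technical steps are proved in the Appendix.

## II. The basic formalism

### A. The lighting cycle

Let $x$ be the normalised concentration of luciferin adenylate and $y$ that of oxygen, which also measures the light intensity. We take the feedback law $A(x)=x^n$ of [3], absorb the rate ratio $\beta$ into $y$, and put $\zeta=\beta\eta$. The model is then

$$\dot x=x^n-xy,\qquad \dot y=\rho(x-1)y+\zeta x,\qquad \rho,\zeta>0. \tag{1}$$

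Here $\rho$ is the growth rate of the trigger and $\zeta$ measures spontaneous emission. We allow any real $n$, whereas [3] works with $n=2$. The physical quadrant $\mathcal Q=\{x>0,\ y>0\}$ is positively invariant.

### B. The delayed cycle

Delays in the recycling of luciferin and in its reaction with oxygen give the second model of [3],

$$\dot x=x\,x(t-\tau_1)-x(t-\tau_2)\,y,\qquad \dot y=\rho(x-1)y+\zeta x. \tag{2}$$

For $\zeta<\rho$ it has the positive equilibrium $x^\star=y^\star=1-\zeta/\rho$.

## III. Bifurcations and limit cycle — *no delay*

Put $m=n-1$. The vector field (1), divided by $xy$, has divergence $mx^{m-1}/y-\zeta/y^2$. Dulac's criterion therefore excludes periodic orbits for $n\le1$. From now on $m>0$.

### A. Linear response

With $u=\ln x$, Eq. (1) becomes the Liénard equation

$$\ddot u+f\dot u+g=0, \tag{3}$$

where

$$f=\rho(1-x)-mx^m,\qquad g=x[\zeta-\varphi(x)],\qquad \varphi(x)=\rho(1-x)x^{m-1}.$$

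We regard $f$ and $g$ as functions of $x$ or of $u$, as convenient.

The function $f$ is strictly decreasing and has one zero $x_0\in(0,1)$. The function $\varphi$ decreases for $x>\hat x:=\max\{0,1-1/m\}$ and increases for $x<\hat x$. Hence $g$ has at most one zero $x^\star>\hat x$, and we denote the corresponding equilibrium by $E$. For $m>1$ it is accompanied by a saddle with $x<\hat x$.

On a periodic orbit, $g<0$ at the minimum of $u$ and $g>0$ at the maximum. So every periodic orbit surrounds $E$ and no other equilibrium.

At $E$ the determinant of the linearisation is positive and the trace is $-f(x^\star)$. Thus $E$ exists and is a source exactly when

$$\zeta<\zeta_H:=\varphi(\max\{x_0,\hat x\}). \tag{4}$$

For $n=2$ this gives the threshold $\zeta_H=\rho/(1+\rho)$ of [3].

A periodic orbit $\Gamma$ has multiplier $e^{-I(\Gamma)}$, where $I(\Gamma)=\oint f\,dt$. Integrating (3) over a period gives $\oint g\,dt=0$. So for any constant $a$,

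$$I(\Gamma)=\oint\Phi_a\,dt,\qquad \Phi_a:=f+ag. \tag{5}$$

### B. Number of limit cycles

The whole count rests on the identity

$$\frac{d}{dx}\frac{\Phi_a}{x}=x^{m-2}\left[a\rho(1-m+mx)-\rho x^{-m}-m(m-1)\right]. \tag{6}$$

For $a>0$, the bracket increases strictly from $-\infty$ to $+\infty$. Therefore $\Phi_a/x$ first decreases and then increases, and it tends to $+\infty$ as $x\to\infty$.

**The case $\zeta\ge\zeta_H$.** If $x_0\le\hat x$, then $E$ does not exist and there is no periodic orbit. So let $x_0>\hat x$. Then $1-m+mx_0>0$ and $\rho x_0^{-m}=m/(1-x_0)>m$, so some $a>0$ makes the bracket in (6) vanish at $x_0$. For this $a$,

$$\Phi_a/x\ge a(\zeta-\zeta_H)\ge0,$$

and the first inequality is strict for $x\ne x_0$. By (5), every periodic orbit is hyperbolic and attracting.

If $\zeta>\zeta_H$ and a periodic orbit exists, then $E$ is a sink. An orbit near $E$, followed backward in time, must then approach a periodic orbit, which cannot be attracting. This is a contradiction. A hyperbolic periodic orbit at $\zeta=\zeta_H$ would persist for slightly larger $\zeta$, so it is excluded too.

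**The case $\zeta<\zeta_H$.** We adapt the comparison method of Zhang [6]. Write (3) as

$$\dot u=v-F(u),\qquad \dot v=-g,\qquad F(u)=\int_{u^\star}^u f\,du.$$

Let $\Gamma$ be a periodic orbit with $I(\Gamma)\ge0$, and let $u_1$ be the minimum of $u$ on it. Since $f$ decreases, $f(u_1)>0$. Hence $a=-f(u_1)/g(u_1)$ is positive.

With this $a$ we have $\Phi_a(u_1)=0$ and $\Phi_a(u^\star)<0$. By (6), there is $u_2>u^\star$ such that $\Phi_a<0$ on $(u_1,u_2)$ and $\Phi_a>0$ outside $[u_1,u_2]$. As $I(\Gamma)\ge0$, the orbit $\Gamma$ extends beyond $u_2$.

Equation (6) also shows that each $\Phi_{a'}$, $a'>0$, has exactly one zero in $u>u^\star$. So the negative function $f/g$ is injective there, and it tends to $-\infty$ as $u\downarrow u^\star$. It follows that $\Phi_a/g$ is positive and increasing for $u>u_2$.

Let $\gamma$ be an orbit segment outside $\Gamma$ that starts at $(u^\star,v_0)$, with $v_0>0$, and returns after one turn to $(u^\star,P(v_0))$. We compare $J(v_0)=\int_\gamma\Phi_a\,dt$ with $I(\Gamma)$ in three regions.

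1. In $u<u_1$, only $\gamma$ contributes, and its contribution is positive.
2. In $u_1\le u\le u_2$, we have $dt=|du|/|v-F|$. The denominator is larger on $\gamma$ and $\Phi_a\le0$, so $\gamma$ contributes more.
3. In $u>u_2$, we have $dt=|dv|/g$. The arc of $\gamma$ covers a larger range of $v$, at larger values of $u$, so again $\gamma$ contributes more.

Thus $J(v_0)>I(\Gamma)$. Let $v_\Gamma$ be the value of $v_0$ on $\Gamma$. For $v_0$ slightly above $v_\Gamma$, the first passage from $u^\star$ to $u_2$ already gives an excess of at least a positive constant times $v_0-v_\Gamma$. Hence $J'(v_\Gamma)>0$.

The derivative of the return map is $P'=(v_0/P)\exp(-\int_\gamma f\,dt)$, and $\int_\gamma g\,dt=v_0-P$. Therefore

$$\ln P'=\ln(v_0/P)+a(v_0-P)-J.$$

If $I(\Gamma)=0$, then $P'(v_\Gamma)=1$, and this formula gives $P''(v_\Gamma)=-J'(v_\Gamma)<0$. In that case $\Gamma$ repels on its inner side.

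Now suppose that a periodic orbit exists. Orbits leaving the source $E$ approach an innermost one, $\Gamma_1$. It attracts from inside, so $I(\Gamma_1)\ge0$, and equality has just been excluded. Any other periodic orbit $\Gamma_2$ satisfies $I(\Gamma_2)>I(\Gamma_1)>0$, so all periodic orbits are attracting. But an orbit just outside $\Gamma_1$, followed backward inside the annulus bounded by $\Gamma_1$ and $\Gamma_2$, would approach one of them. This is impossible, so $\Gamma_1$ is the only periodic orbit.

### C. Invariant region

Assume that $m<1$, or that $m=1$ and $\rho\ge1$. Consider the orbit starting at $(x_1,0)$, with $x_1\ge1$. Both coordinates increase as long as $y<x^m$. If this lasted forever, then $x\to\infty$ and

$$\frac{dy}{dx}\ge\frac{\rho(x-1)y}{x(x^m-y)}\ge\frac{\rho(x-1)y}{x^{m+1}}.$$

For $m<1$, this makes $y$ grow faster than any power of $x$, which contradicts $y<x^m$. For $m=1$, it shows that $w=y/x$ is eventually bounded below by a positive constant, and also that

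$$x\frac{dw}{dx}\ge\frac{w(w-1/x)}{1-w}.$$

This forces $w$ to reach $1$, which is again a contradiction.

So the orbit crosses $y=x^m$. From then on, while $\dot y>0$, the difference $y-x^m$ increases and $x$ decays exponentially. Hence the orbit reaches a point $(x_2,y_2)$ where $\dot y=0$. On the segment $y=y_2$, $0\le x\le x_2$, we have $\dot y\le0$.

The orbit arc, this segment and the two axes bound a compact, positively invariant region that contains $[0,x_1]\times[0,x_1^m]$. Since $x_1$ is arbitrary, every orbit in $\mathcal Q$ is bounded.

Suppose that $E$ exists, which for $m=1$ means $\zeta<\rho$. No orbit in $\mathcal Q$ tends to the origin, because near it

$$\frac{d}{dt}\left(\ln x-\frac y\rho\right)=x^m-\left(\frac\zeta\rho+y\right)x>0.$$

No other point of the axes belongs to a limit set, because its backward orbit is unbounded or leaves the closed quadrant. By the Poincaré–Bendixson theorem, a limit set is therefore $E$, or a periodic orbit, or contains a nonconstant orbit converging to $E$.

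If $\zeta<\zeta_H$, then $E$ is a source, so every nonconstant orbit tends to the unique periodic orbit. If $\zeta>\zeta_H$, every orbit tends to the sink $E$. The same holds at $\zeta=\zeta_H$. There the analytic system has a focus at $E$, and a repelling focus would force a periodic orbit.

### D. Loss of the invariant region

Let $n=2$ and $\rho<1$. Put $z=y-(1-\rho)x$ and $\delta=\zeta-\rho(1-\rho)$. Then

$$\dot x=x(\rho x-z),\qquad \dot z=(x-\rho)z+\delta x. \tag{7}$$

In the variables $x/\rho$, $z/\rho^2$ and the time $\rho^2t$, this is Eq. (1) again, with

$$(\rho,\zeta)\ \longmapsto\ (1/\rho,\ \delta/\rho^3). \tag{8}$$

If $\delta>0$, Section III C therefore applies in the wedge $z>0$. Its condition for a periodic orbit is $\delta/\rho^3<1/(1+\rho)$, which is the same as $\zeta<\rho/(1+\rho)$.

If $\delta\le0$, the region $z\le0$ is positively invariant and $\dot x\ge\rho x^2$ in it. So a periodic orbit would lie in $z>0$. There the field (7), divided by $xz$, has divergence $\rho/z-\delta/z^2>0$. Hence no periodic orbit exists.

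For either sign of $\delta$, the region $\{x>2\rho,\ z<-2|\delta|\}$ is positively invariant and meets $\mathcal Q$. Its solutions blow up in finite time.

Finally, let $n>2$. The ratio $w=y/x^m$ obeys

$$\dot w=\rho(x-1)w+\zeta x^{1-m}-mx^mw(1-w).$$

This is negative at $w=1/2$ when $x$ is large. So solutions with large $x$ and $w<1/2$ satisfy $\dot x\ge x^n/2$ and blow up.

For $n>2$, the condition $x_0>\hat x$ is equivalent to $\rho>m^2(1-1/m)^m$. Under it, the eigenvalues at $E$ cross the imaginary axis transversally at $\zeta_H$. The periodic orbits given by Hopf's theorem must lie on the side $\zeta<\zeta_H$, by Section III B.

We have proved the following.

**Theorem 1.** *For all real $n$ and all $\rho,\zeta>0$, Eq. (1) has at most one periodic orbit in $\mathcal Q$, and this orbit is hyperbolic and attracting. There is none if $n\le1$, or if $n>1$ and $\zeta\ge\zeta_H$. Moreover:*

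*(a) If $1<n<2$, or if $n=2$ and $\rho\ge1$, the orbit exists exactly when $\zeta<\zeta_H$, and it attracts all of $\mathcal Q\setminus\{E\}$. For $\zeta\ge\zeta_H$, the equilibrium $E$ attracts all of $\mathcal Q$ whenever it exists.*

*(b) If $n=2$ and $\rho<1$, the orbit exists exactly when $\rho(1-\rho)<\zeta<\rho/(1+\rho)$. It attracts every point other than $E$ in the wedge $y>(1-\rho)x>0$.*

*(c) If $n>2$ and $\rho>m^2(1-1/m)^m$, the orbit exists for all $\zeta$ slightly below $\zeta_H$.*

*If $n>2$, or if $n=2$ and $\rho<1$, an open set of solutions blows up in finite time.*

## IV. Comparison with the fitted parameters — *no delay*

The parameters fitted in [3] to flashes of *Luciola praeusta* give the following values.

| Temperature | $\rho$ | $\zeta=\beta\eta$ | $\zeta_H$ |
|---|---|---|---|
| 20 °C | 1.80 | 0.426 | 0.643 |
| 30 °C | 2.43 | 0.295 | 0.708 |
| 40 °C | 3.38 | 0.297 | 0.772 |

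All three sets fall under Theorem 1(a). The fitted flash is therefore reached from every positive initial state other than $E$. The first row is also the oscillator used in [4].

The restriction $\rho\ge1$ is essential for this conclusion. For example, at $\rho=1/2$ and $\zeta\le1/4$ the equilibrium is unstable, yet there is no limit cycle. Thus the conclusion drawn in [3] from the invariant region does not hold throughout the unstable range.

## V. Effect of delay

We now turn to Eq. (2), with the delay ratio fixed at any value

$$1<\tau_1/\tau_2\le9/7.$$

This range contains the ratio $3.4/2.805\approx1.21$ of the double-peak computation in [3].

We look for a triple zero eigenvalue, following an idea of Arneodo et al. [7]. Ibáñez and Rodríguez [8] proved that the generic nilpotent singularity of codimension three produces Shilnikov loops. Their theorem does not apply here, because our singularity lies on a line of equilibria.

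### A. A triple zero eigenvalue

Let $0<\zeta<\rho$, and put

$$X=x/x^\star,\quad Y=y/x^\star,\quad T=x^\star t,\quad \sigma_i=x^\star\tau_i,\quad p=x^\star/\zeta.$$

Equation (2) becomes

$$X'=X\,X(T-\sigma_1)-X(T-\sigma_2)\,Y,\qquad Y'=\frac{X-Y}{p}+\rho(X-1)Y. \tag{9}$$

Conversely, any $\rho,p,\sigma_i>0$ correspond to

$$\zeta=\frac{\rho}{1+p\rho},\qquad \tau_i=\sigma_i\,\frac{1+p\rho}{p\rho}. \tag{10}$$

Equation (9) remains regular at $\rho=0$, where it has the line of equilibria $X=Y$.

Write $\sigma_{1,2}=s\pm d/2$ with $d=q^2s$. Fixing the delay ratio fixes $q\in(0,1/2]$, so the free parameters are $(\rho,p,s)$. The characteristic function at $(1,1)$ is

$$\Delta(\lambda)=\lambda\left[p\lambda+1-p+d(1+p\lambda)K(\lambda)\right]+p\rho,\qquad K(\lambda)=\frac1d\int_{\sigma_2}^{\sigma_1}e^{-\lambda\sigma}\,d\sigma. \tag{11}$$

Its first Taylor coefficients are

$$c_0=p\rho,\qquad c_1=1-p+d,\qquad c_2=p+dp-ds,\qquad c_3=d\left(\frac{s^2}2+\frac{d^2}{24}-ps\right).$$

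At the critical point

$$\rho=0,\qquad p=\frac1{1-q},\qquad s=\frac1{q(1-q)}, \tag{12}$$

we have $c_0=c_1=c_2=0$, together with

$$d=\frac q{1-q}\le1,\qquad c_3=ds^2\left(\frac12-q+\frac{q^4}{24}\right)>0.$$

So $\lambda=0$ is a triple root. The Jacobian of $(c_0,c_1,c_2)$ with respect to $(\rho,p,s)$ is $2pq^2(s-p)\neq0$.

All other roots at (12) have negative real part. To see this, define

$$D_\vartheta(\lambda)=p\lambda-d+\vartheta\,d(1+p\lambda)K(\lambda),$$

so that $\Delta=\lambda D_1$. Since $d\le1$, on the imaginary axis we have

$$|d(1+p\lambda)K|\le|p\lambda-d|,$$

with strict inequality for $\lambda\neq0$. Hence there is no nonzero imaginary root.

The function $(1+p\lambda)K$ is bounded in the right half-plane. By Rouché's theorem, $D_\vartheta$ has exactly one zero there for $0\le\vartheta<1$. Near the origin,

$$D_\vartheta=c_3\lambda^2-(1-\vartheta)d+O\big(|\lambda|^3+(1-\vartheta)|\lambda|\big),$$

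so this zero is real and tends to $0$ as $\vartheta\uparrow1$. By Hurwitz's theorem, $D_1$ has no zero in the open right half-plane.

Near (12), the three small roots of $\Delta$ are the roots of a cubic $\lambda^3+a_2\lambda^2+a_1\lambda+a_0$. By the Jacobian computed above, $a=(a_0,a_1,a_2)$ can be used as parameters. The coefficient $a_0$ is a positive multiple of $\rho$.

### B. The reduced equation

If time is measured in units of $s$, the delays in (9) are constant and the equation depends smoothly on its parameters. The centre manifold theorem [9, 10] then gives a three-dimensional invariant manifold near $(1,1)$. It has any prescribed finite smoothness, jointly with the parameters, and contains all nearby equilibria. Since the remaining spectrum is stable, it attracts exponentially with asymptotic phase. Thus a sink on it is a sink of (9), and an open basin on it gives an open basin of initial histories.

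Put $\upsilon=Y-1$. At (12), the linearised equation gives $X-1=\upsilon+p\upsilon'$, and its centre solutions are those for which $\upsilon$ is a polynomial of degree at most two. So $(\upsilon,\upsilon',\upsilon'')$ are coordinates on the manifold, and the flow has the form

$$\upsilon'''=-a_2\upsilon''-a_1\upsilon'-a_0\upsilon+H(\upsilon,\upsilon',\upsilon'';a),$$

where $H$ is at least quadratic in its first three arguments.

The line of equilibria gives the two facts about $H$ that we need. First, $H(\upsilon,0,0;a)=0$ whenever $a_0=0$. Therefore $H(\upsilon,0,0;a)=O(a_0\upsilon^2)$.

Second, at $\rho=0$ the equilibrium $X=Y=1+e$ has characteristic function

$$\lambda\left[\frac{1+p\lambda}{1+e}-p+d(1+p\lambda)K\right].$$

At (12), the coefficient of $\lambda$ in this function is $-e+O(e^2)$. The corresponding coefficient of its monic cubic factor is $-e/c_3+O(e^2)$. Comparison with the linearised reduced equation shows that, at $a=0$, the coefficient of $\upsilon\upsilon'$ in $H$ is $1/c_3$.

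Now scale

$$(a_2,a_1,a_0)=(\varepsilon c,\ \varepsilon^2b,\ \varepsilon^3k),\qquad \upsilon(T)=-c_3\varepsilon^2\,U(\varepsilon T),$$

with $c_3$ evaluated at (12). The linear terms and $\upsilon\upsilon'$ are of order $\varepsilon^5$. By the first fact, all other terms are $O(\varepsilon^6)$. We obtain

$$U'''+cU''+bU'+kU+UU'=O(\varepsilon). \tag{13}$$

The remainder has no constant or linear part. It is $O(\varepsilon)$ on compact sets, together with any prescribed number of derivatives in $(U,U',U'',c,b,k)$. For small $\varepsilon>0$, every $k>0$ corresponds to a physical value $\rho>0$.

### C. Multiple-peak pulses and chaos

Choose

$$c=1-2\mu,\qquad k=\mu^2+\omega^2,\qquad b=k-2\mu. \tag{14}$$

The eigenvalues of (13) at the origin are then $-1$ and $\mu\pm i\omega$.

Appendix A shows that, for $\varepsilon=\omega=0$, there is a homoclinic loop at some $\mu_0\in(0,1/2)$. Along it, $-U$ has exactly one positive local maximum, which is nondegenerate. The function that measures the splitting of the loop has a zero of finite odd order $j_0$ at $\mu_0$.

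Take the smoothness of the centre manifold to be much larger than $j_0$, and fix small $\omega>0$ and $\varepsilon>0$. The splitting function changes little in $C^{j_0}$. So it still changes sign near $\mu_0$, and its derivative of order $j_0$ does not vanish there. Hence it has a zero $\mu_1\in(0,1/2)$ of finite odd order. At $\mu=\mu_1$, Eq. (13) has a Shilnikov loop to a saddle-focus.

Appendix B shows that, in a sequence of $\mu$-intervals accumulating at $\mu_1$, suitable first return maps near this loop converge after rescaling to

$$(\xi_1,\xi_2)\longmapsto(\xi_2,\ M-\xi_2^2). \tag{15}$$

The convergence is in $C^3$ on every bounded set of $(\xi_1,\xi_2,M)$, where $M$ is a rescaled parameter. We use three known properties of the quadratic family.

1. For each $N\ge1$, some $M\in[0,2]$ gives a superstable cycle of minimal period $N$. At $M=3/4$, the fixed point undergoes a nondegenerate supercritical period doubling [11]. Both features persist under $C^3$-small perturbations of (15).
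2. At $M=6$, the quadratic map has an expanding Cantor set in $\sqrt3\le|\xi_2|\le3$. Diffeomorphisms $C^1$-close to (15) then have a hyperbolic horseshoe [12].
3. A smooth family sufficiently $C^3$-close to $(\xi_1,\xi_2)\mapsto(0,1-M\xi_2^2)$, with $M$ near $2$, has a strange attractor for a set of $M$ of positive Lebesgue measure [13, 14]. Here a strange attractor is a compact invariant set that attracts an open set and has a dense orbit with a positive Lyapunov exponent. To apply this to (15), divide $\xi_2$ by $M$ and multiply $\xi_1$ by a small fixed constant.

Each iterate of the return map is one circuit close to the loop. Choose a level $\bar y>y^\star$ corresponding to half the maximum of $-U$ on the loop. For small $\omega$ and $\varepsilon$, each circuit contains exactly one local maximum of $y$ above $\bar y$. We call such a maximum a *peak*.

Sinks and horseshoes persist under small changes of $(c,b,k)$, and hence of $(\rho,\zeta,\tau_2)$. All these solutions have $X,Y=1+O(\varepsilon^2)$, so both concentrations remain positive. Since $\rho$ is of order $\varepsilon^3$, we arrive at the following.

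**Theorem 2.** *Fix any delay ratio $\tau_1/\tau_2\in(1,9/7]$ and any $\rho_0>0$. In the region $0<\zeta<\rho<\rho_0$ of the parameters $(\rho,\zeta,\tau_2)$, Eq. (2) has the following dynamics, in each case with strictly positive $x$ and $y$.*

*(a) For every $N\ge1$, there is a nonempty open set of parameters with an orbitally asymptotically stable periodic solution having exactly $N$ peaks per minimal period. Along a suitable parameter curve, a single-peak pulse passes to a double-peak pulse by a supercritical period doubling.*

*(b) There is a nonempty open set of parameters for which a return map has a hyperbolic horseshoe. The system then has positive topological entropy and infinitely many periodic solutions.*

*(c) Along a suitable parameter curve, a set of positive length gives strange attractors. Each attracts an open set of initial histories.*

These oscillations are created by the delays. Indeed, $p>1$ near (12), so (10) gives $\zeta<\rho(1-\rho)$ for small $\rho$. By Theorem 1(b), the undelayed model has no periodic orbit at the same $(\rho,\zeta)$.

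## VI. Summary

Without delay, the firefly model never has two competing rhythms, whatever the feedback exponent. For quadratic feedback, the symmetry (8) gives the exact window of oscillation. The cycle is globally attracting for $\rho\ge1$, which includes all the fitted parameter sets. With two delays, the model has stable pulses with any number of peaks, horseshoes and strange attractors.

Two limitations remain. For $n>2$, we have not determined the full range of $\zeta$ in which the unique cycle exists. Also, Theorem 2 concerns small $\rho$, delays of order $1/\rho$, and oscillations of relative amplitude of order $\rho^{2/3}$. It proves that the phenomena reported in [3] occur in the model, at the delay ratio used there, but it does not verify the particular numerical example at $\rho=1.53$.

## Appendix

Auxiliary symbols are local to each part of the Appendix.

### A. The homoclinic loop

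Chaos in the limit equation of (13), with $b=0$, was observed numerically by Sprott [15]. We need a loop with a known shape and a controlled splitting. We obtain it by shooting, in the spirit of Hastings' work on the FitzHugh–Nagumo equation [16].

Set $\varepsilon=\omega=0$ and $0<\mu\le1/2$, and reverse time by writing $u(t)=U(-t)$. With $D=d/dt$ and $z=u'$, we have

$$(D-1)(D+\mu)^2u=-uz,\qquad\text{that is,}\qquad z''=cz'-(b+u)z+ku, \tag{16}$$

where $c=1-2\mu\ge0$, $k=\mu^2$ and $b=\mu^2-2\mu<0$.

We follow the branch of the unstable manifold on which $u\sim e^t$ as $t\to-\infty$. With $v=\int_{-\infty}^tu\,dt$, it satisfies

$$z'=cz-bu-\tfrac12u^2+kv. \tag{17}$$

Solutions cannot blow up while $u$ is bounded. Nor can they blow up while $u,z\ge0$, since (17) then gives a linear growth bound.

**Step 1: $z$ has a first zero $t_0$, and $z'(t_0)<0$.**

We have

$$(D+\mu)^2(v-u)=\tfrac12u^2,\qquad (D+\mu)^2(u-z)=uz.$$

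The kernel $te^{-\mu t}$ of $(D+\mu)^{-2}$ is positive, so $v\ge u\ge z$ as long as $z>0$.

Put $\ell=1+4\mu$ and $W=z^2-u^2+u^3/\ell$. Using (17), $v\ge u$ and $z\ge z^2/u$, we get

$$\frac{dW}{du}\ge2c(z-u)+\frac{2c}{\ell}u^2\ge\frac{2c}{u}W.$$

Since $W=O(u^3)$ as $u\to0$ and $2c<3$, it follows that $W\ge0$. So $u$ reaches $u_1=2\ell/3$ while still increasing. At that point $z\ge u_1/\sqrt3>2k$.

Next consider

$$Q=\tfrac12z'^2+\tfrac12(b+u)z^2-kuz,\qquad Q'=cz'^2+z^2\left(\tfrac12z-k\right).$$

At $u=u_1$, using $1/(2\sqrt3)>2/7$, we find

$$Q\ge\frac{u_1^2}{\sqrt3}\left(\frac{b+u_1}{2\sqrt3}-k\right)\ge\frac{u_1^2}{\sqrt3}\cdot\frac{4+4\mu-15\mu^2}{21}\ge\frac1{21\sqrt3}>\frac1{40}.$$

From then on, $Q$ does not decrease while $z\ge2k$.

The inequality $z>2k$ cannot last forever. Otherwise $u\to\infty$, and $z$ would be a positive solution of

$$z''-cz'+(b+u-ku/z)\,z=0.$$

The last coefficient is at least $b+u/2\to\infty$, which contradicts Sturm's comparison theorem. So $z$ falls to $2k$, with $Q>1/40$ at that time.

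For $0\le z\le2k$ and $u>0$, the definition of $Q$ gives $z'^2\ge2Q$. While $Q>0$ and $z\ge0$, we thus have $z'\le-\sqrt{2Q}$ and

$$\frac d{dt}(2Q)^{3/2}\ge3z^2\left(k-\tfrac12z\right)z'.$$

The total decrease of $(2Q)^{3/2}$ is therefore at most

$$3\int_0^{2k}z^2\left(k-\tfrac12z\right)dz=2k^4\le\frac1{128}<20^{-3/2}.$$

So $Q$ stays bounded away from zero, and $z$ reaches zero with $z'<0$.

**Step 2: three alternatives.**

Let $\mathcal B$ be the set of $\mu$ for which $u>0$ and $z>0$ at some time after $t_0$. By Step 1, $\mathcal B$ is relatively open in $(0,1/2]$. Suppose that $\mu\notin\mathcal B$.

First, $z$ cannot return to zero while $u\ge0$. A first return with $z'>0$ would put $\mu$ in $\mathcal B$. A first return with $z'=0$ and $u>0$ has $z''=ku>0$, which is incompatible with $z<0$ just before. A return with $z'=u=0$ would be the equilibrium itself.

Nor can $u>0>z$ hold forever. In that case $z-cu<0$, while by (17) its derivative tends to a positive limit or to $+\infty$. Hence there is a time $t_a>t_0$ with $u=0$ and $z<0$.

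Introduce $\psi=z+\mu u$ and $\chi=(D+\mu)^2u$, so that

$$u'=-\mu u+\psi,\qquad \psi'=-\mu\psi+\chi,\qquad \chi'=\chi-uz. \tag{18}$$

We claim that $\psi<0$, and hence $u<0$, after $t_a$. At a first zero of $\psi$ we would have $u<0<z$ and $\chi\ge0$. If $\chi=0$, then $\psi''=-uz>0$, which is incompatible with $\psi<0$ just before. If $\chi>0$, then both $\psi$ and $\chi$ stay positive while $u<0$. The function $e^{\mu t}u$ is then increasing and convex, so it crosses zero with $z>0$. This would put $\mu$ in $\mathcal B$, and the claim follows.

By (16), the octant

$$\mathcal O=\{u<0,\ z<0,\ z'<0\}$$

is positively invariant, and points with $u<0$, $z\le0$, $z'\le0$ enter it at once. Let $\mathcal A$ be the set of $\mu\notin\mathcal B$ whose orbit enters $\mathcal O$. The sign conditions just established, up to the time of entry, persist for nearby $\mu$. So $\mathcal A$ is open.

Suppose now that $\mu\notin\mathcal A\cup\mathcal B$. After $t_a$, we must have $z'>0$ as long as $z<0$. This cannot last forever, since $z'-cz>0$ whereas $(z'-cz)'\le ku$, with $u$ negative and decreasing. So $z$ vanishes at some time, and there $z'>0$. It cannot vanish again without the orbit entering $\mathcal O$.

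From then on $0<z<-\mu u$, so $u$ and $z$ are bounded. By (17), the decreasing function $v$ cannot tend to $-\infty$. It follows that $u\to0$, then $z\to0$, and then $z'\to0$. Thus the orbit is homoclinic, and $u$ has exactly one negative local minimum, which is nondegenerate.

**Step 3: the end points.**

Equation (17) gives

$$\frac d{dt}\left(\tfrac12z^2+\tfrac12bu^2+\tfrac16u^3-kuv\right)=cz^2-ku^2.$$

At $\mu=1/2$ we have $c=0$. The expression in parentheses is then negative for all time, so $u$ never vanishes. Hence $1/2\in\mathcal B$.

The branch extends continuously to $\mu=0$ as the strong unstable manifold, and there $z'=z-u^2/2$. While $z>0$, this gives $z\le u$ and $z^2\le u^2-u^3/3$, so $u$ is bounded. If $z$ stayed positive, it would tend to zero while $z'$ tended to a negative limit, which is impossible. So $z$ vanishes. Afterwards $z'\le z<0$, and the orbit enters $\mathcal O$. By continuity, all small $\mu>0$ belong to $\mathcal A$.

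Consequently $\mu_0=\inf\mathcal B$ lies in $(0,1/2)$ and belongs to neither $\mathcal A$ nor $\mathcal B$. By Step 2, it gives the required loop.

**Step 4: the splitting.**

The local stable manifold of (18) is an analytic graph $\chi=h(u,\psi;\mu)$, with $h$ of second order. Its invariance equation gives

$$h(u,0;\mu)=-\frac{\mu}{1+2\mu}u^2+O(u^3).$$

Let $S(\mu)$ be the value of $\chi-h$ on our branch at a fixed large time. It is analytic near $\mu_0$ and vanishes there.

Let $\mu$ be close to $\mu_0$. If $S>0$, the orbit leaves a small neighbourhood of the origin along the unstable branch with $u,z>0$. Hence $\mu\in\mathcal B$.

If $S\le0$, then $\chi\le h$ while the orbit stays in that neighbourhood. The function $\psi$ cannot have a first zero there, since this would require $\chi\ge0>h(u,0;\mu)$. If the orbit leaves, it does so along the opposite branch, inside $\mathcal O$. Hence $\mu\notin\mathcal B$.

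Thus $S\le0$ just to the left of $\mu_0$, and $S>0$ at points arbitrarily close on the right. Since $S$ is analytic, its zero has finite odd order.

### B. The return map near the loop

Sinks and Hénon-like dynamics near a saddle-focus loop are known from the work of Ovsyannikov and Shilnikov [17] and of Homburg [18]. We give the rescaling because our splitting function need not have a simple zero.

Return to forward time and put $\mu=\mu_1+\theta$. We use the following form of the passage near a saddle-focus [17; 19, Sec. 13.4]. After smooth changes of coordinates and time, there are local variables $(w,z)\in\mathbb C\times\mathbb R$ in which $\dot z=-z$, the unstable manifold is $z=0$, and the stable manifold is $w=0$. An orbit that starts on $z=z_0$ and arrives after time $T$ at $w=(1+R)w_0$ has initial coordinate

$$w=(1+R)w_0\,e^{-(\mu+i\omega)T}+o(e^{-\mu T}).$$

The remainder estimate also holds for derivatives in $(T,R,\theta)$, up to an order limited only by the smoothness of the system.

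Use $(R,z)$ as coordinates on an exit section transverse to the loop. Choose $w_0(\theta)$ so that the one-dimensional stable manifold, followed backward along the loop, meets this section at $(0,S(\theta))$. This $S$ differs from any other splitting function by a nonzero smooth factor. Hence

$$S(\theta)=s_0\theta^j(1+O(\theta)),\qquad s_0\ne0,\quad j\text{ odd}.$$

The map along the loop from the exit section to $z=z_0$ is a local diffeomorphism. Two successive passages $(T,R)$ and $(\bar T,\bar R)$ are therefore related by

$$R=A_1(\bar T,\bar R),\qquad z_0e^{-T}=S+A_2(\bar T,\bar R), \tag{19}$$

where

$$A_i(T,R)=e^{-\mu T}\left[(1+R)\,r_i\cos(\omega T+\phi_i)+o(1)\right],\qquad r_1r_2\sin(\phi_1-\phi_2)\neq0.$$

For each large integer $\nu$, the implicit function theorem gives a solution $(T_\nu,R_\nu)$ of

$$\partial_TA_2=0,\qquad A_1=R,$$

with $T_\nu=2\pi\nu/\omega+O(1)$. Put $\lambda=e^{-\mu T_\nu}$. At this point, define

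$$\alpha_1=\frac{\partial_TA_1}{\lambda},\qquad \alpha_2=\frac{\partial_T^2A_2}{2\lambda},\qquad \alpha_3=\frac{\partial_RA_2}{\lambda},\qquad B=\frac{A_2-z_0e^{-T_\nu}}{\lambda}.$$

All four are bounded and bounded away from zero. For $\alpha_2$, $\alpha_3$ and $B$, this is because the cosine does not vanish at a critical point of $e^{-\mu T}\cos(\omega T+\phi_2)$. For $\alpha_1$, it follows from $\sin(\phi_1-\phi_2)\ne0$.

Set $\gamma=\alpha_1\alpha_3/\alpha_2$ and substitute

$$T=T_\nu+\lambda\gamma\,\xi_1,\qquad R=R_\nu+\lambda^2\gamma\alpha_1\,\xi_2.$$

Taylor expansion of (19) gives

$$\bar\xi_1=\xi_2+O(\lambda),\qquad \bar\xi_2=M-\bar\xi_1^{\,2}+O\big(\lambda+\lambda^{1/\mu-2}\big), \tag{20}$$

where

$$M=-\frac{S+\lambda B}{\alpha_2\gamma^2\lambda^3}.$$

The errors tend to zero because $\mu<1/2$. The same holds for their derivatives up to order three, since differentiation in $\theta$ costs only powers of $\nu$, while $\lambda$ is exponentially small.

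It remains to check that $M$ can serve as the parameter. As $j$ is odd, $S+\lambda B$ changes sign on $|\theta|\le1/\nu$. Let $\theta_\nu$ be a zero, and let $\lambda_\nu$ be the value of $\lambda$ there. Both $|\theta_\nu|^j$ and $|\theta_\nu S'(\theta_\nu)|$ are comparable to $\lambda_\nu$. In particular, $\theta_\nu$ is exponentially small in $\nu$.

Now put $\theta=\theta_\nu(1+\lambda_\nu^2\,\kappa)$. On bounded intervals of $\kappa$,

$$M=C_\nu\kappa+o(1)\quad\text{in }C^3,$$

where $|C_\nu|$ is bounded and bounded away from zero. So $M$ is a regular parameter covering any prescribed bounded interval. Solving (20) for $(\bar\xi_1,\bar\xi_2)$ by the implicit function theorem gives the $C^3$ convergence to (15).
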